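\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\normal}{\mathsf{N}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\cF}{\mathcal{F}}

\title{Universality of message passing algorithms and\\ spin glass dynamics on polynomial time scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider iterations that access an $n\times n$ random matrix with independent entries through $T$ adaptively chosen matrix--vector products. For polynomial message passing algorithms and fixed $T$, Bayati, Lelarge and Montanari proved that the limiting behavior depends only on two moments of the entries.

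We compare the laws of entire orbits, for arbitrary measurable update rules. Suppose that the vectors have bounded coordinates, each product carries Gaussian noise, and the entries are sub-Gaussian and share $k-1$ moments with a Gaussian. Then the relative entropy with respect to the Gaussian orbit is at most $Cn^2(T/n)^{k-1}$, and this order is attained. Hence exponentially likely properties of the orbit are universal for $o(\sqrt n)$ iterations, and a random sign matrix cannot be told from a Gaussian one in $o(n^{1/3})$ iterations. The same upper bound holds for the Glauber dynamics of the Sherrington--Kirkpatrick model at every positive temperature.

Without noise, universality can fail after $O(\log n)$ steps. We prove it up to that order for all Lipschitz iterations with delocalized iterates, separable or not. We reach polynomial times if the iteration is stable, or if the entries have a Gaussian component and the iterates span a delocalized subspace.
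\end{abstract}

\section{Introduction and main results}

Let $A\in\R^{n\times n}$ be a symmetric random matrix with independent centered entries of size $n^{-1/2}$. We study the orbit $z=(z^1,\dots,z^T)$, $z^t\in\R^n$, of the iteration
\begin{equation}\label{eq:it}
z^t=A\,f_t(z^{<t})+g_t(z^{<t})+\sigma w^t,\qquad z^{<t}\equiv(z^1,\dots,z^{t-1}).
\end{equation}
Here $f_t,g_t$ are measurable maps with values in $\R^n$ (constants if $t=1$), $\sigma\ge0$, and the $w^t\sim\normal(0,I_n)$ are independent of each other and of $A$. We call $x^t\equiv f_t(z^{<t})$ the $t$th \emph{query}. This is a general first-order method in the sense of \cite{CMW}, with no separability assumed. It includes approximate message passing (AMP), where $g_t$ is the Onsager term, as well as gradient methods and discretized Langevin dynamics.

For Gaussian $A$, the orbit can be analyzed by conditioning on the past \cite{Bolt,BM}. Li and Wei \cite{LW} carried this analysis to polynomially many iterations. For other entries the conditional law of $A$ is not explicit. Bayati, Lelarge and Montanari \cite{BLM} showed by the moment method that the Gaussian state evolution nevertheless holds, for separable polynomial AMP and fixed $T$. Universality has since been extended to Lipschitz maps \cite{CL}, to heavier tails and structured matrices \cite{WZF,DLS,GJKP,DK,NLS}, and to nonseparable maps that satisfy a combinatorial condition on their polynomial approximations \cite{LWF}.

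Much less is known when $T$ grows. Moment expansions and Lindeberg replacement typically lose at least a constant factor at each step. Han \cite{Han1} treats separable maps for a number of steps that is a small power of $\log n$. The longer horizons that we know of concern special algorithms, namely a form of power iteration \cite{JP} and gradient descent in certain regression models \cite{Han2}.

We obtain three kinds of results.

\medskip\noindent\textsc{Universality of the orbit.} For $\sigma>0$ we determine, up to a constant factor, the largest possible relative entropy between the orbit and its Gaussian counterpart. This gives sharp polynomial time scales for universality.

\medskip\noindent\textsc{Spin glasses and state evolution.} The bound applies to Glauber dynamics as it stands, because thermal fluctuations supply the noise. It also yields state evolution over polynomial times for noisy recurrent networks, chaotic or not.

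\medskip\noindent\textsc{Noiseless iterations.} For $\sigma=0$ and general Lipschitz maps the correct time scale is $\log n$. We give two conditions under which it becomes polynomial.

\subsection{Universality of the orbit}

\begin{definition}
Let $K\ge2$, and let $k\ge3$ be an integer. A real random variable $a$ is \emph{$(K,k)$-regular} if $\E e^{a^2/K^2}\le2$ and its first $k-1$ moments are those of $\normal(0,1)$. A symmetric matrix $A$ is \emph{$(K,k)$-regular} if
\[
A_{ij}=\theta_{ij}a_{ij}/\sqrt n,\qquad i\le j,
\]
where the $a_{ij}$ are independent and $(K,k)$-regular, and the $\theta_{ij}\in[0,\sqrt2]$ are deterministic. We write $G$ for the matrix obtained by taking the $a_{ij}$ standard Gaussian.
\end{definition}

Every standardized sub-Gaussian variable is regular with $k=3$, and a random sign is regular with $k=4$. The weights $\theta_{ij}$ allow for a zero diagonal, for variance profiles, and for rectangular matrices placed in an off-diagonal block.

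Let $P$ be the law of the orbit \eqref{eq:it}, averaged over the matrix and the noise. Let $Q$ be the same law with $G$ in place of $A$. We write $D(P\|Q)$ for the relative entropy and $\TV$ for the total variation distance. Unless stated otherwise, $C$ denotes a constant that depends only on $K$ and $k$.

\begin{theorem}\label{thm:main}
Let $A$ be $(K,k)$-regular and let $\sigma,B>0$. If $\|f_t\|_\infty\le B$ everywhere for all $t\le T$, then
\begin{equation}\label{eq:main}
D(P\|Q)\le C\,n^2\Big(\frac{B^2T}{\sigma^2n}\Big)^{k-1}.
\end{equation}
For arbitrary measurable maps,
\begin{equation}\label{eq:mainTV}
\TV(P,Q)\le Q\Big\{\max_{t\le T}\|x^t\|_\infty>B\Big\}+C\,n\Big(\frac{B^2T}{\sigma^2n}\Big)^{(k-1)/2}.
\end{equation}
\end{theorem}

The maps may be discontinuous and may depend on $n$ and on the whole past. The noise level may decay polynomially in $n$. In \eqref{eq:mainTV}, boundedness of the queries has to be checked only in the Gaussian model.

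\begin{corollary}\label{cor:scales}
Fix $K,k,B,\sigma$, assume $\|f_t\|_\infty\le B$, and let $n\to\infty$.
\begin{itemize}
\item[(a)] If $T=o(n^{(k-3)/(k-1)})$, then $\TV(P,Q)\to0$.
\item[(b)] If $T=o(n^{(k-2)/(k-1)})$, then $P(E_n)\to0$ for all events with $Q(E_n)\le e^{-cn}$, where $c>0$ is fixed.
\item[(c)] If $T=o(n)$, then $D(P\|Q)=o(nT)$. Hence, at all but a vanishing fraction of the times $t$, the conditional law of $z^t$ given the past has expected relative entropy $o(n)$ with respect to its Gaussian conditional law under $Q$.
\end{itemize}
\end{corollary}

For random signs the three scales are $n^{1/3}$, $n^{2/3}$ and $n$. For general sub-Gaussian entries, (b) holds up to $\sqrt n$. None of these scales can be improved.

\begin{theorem}\label{thm:sharp}
Let $\theta_{ij}=1$ for $i<j$. Let the $a_{ij}$ be i.i.d.\ and $(K,k)$-regular, with $k$th moment different from the Gaussian one. There is $c>0$, depending only on their law, with the following property. For $n\ge2$, $1\le T\le n$ and $\sigma=B=1$, there are an iteration and an event $E$ such that
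\[
P(E^c)+Q(E)\le e^{-cn^2(T/n)^{k-1}},\qquad D(P\|Q)\ge c\,n^2(T/n)^{k-1}.
\]
\end{theorem}

The queries in Theorem~\ref{thm:sharp} are fixed in advance. Thus adaptivity increases the largest possible relative entropy by at most a constant factor.

\subsection{Spin glass dynamics and state evolution}

For $p\ge2$ and $x\in\{\pm1\}^n$, let
\[
H(x)=n^{-(p-1)/2}\sum_{i_1<\dots<i_p}a_{i_1\cdots i_p}x_{i_1}\cdots x_{i_p}+h(x).
\]
Here $h$ is any deterministic function, and the couplings are independent and $(K,k)$-regular. The case $p=2$ is the Sherrington--Kirkpatrick model. At step $t$, Glauber dynamics picks a uniformly random site and resamples its spin from the conditional law under $e^{\beta_tH}$. We allow any deterministic schedule $0\le\beta_t\le\beta$, and any initial state independent of the couplings.

\begin{theorem}\label{thm:glauber}
Let $T\ge1$. Let $P$ be the law of the first $nT$ steps of Glauber dynamics, averaged over the couplings, and let $Q$ be the same law for Gaussian couplings. Then
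\[
D(P\|Q)\le C(K,k,p)\;n^p\Big(\frac{\beta^2T}{n^{p-1}}\Big)^{k-1}.
\]
In particular, for $p=2$, fixed $\beta$ and random sign couplings, $\TV(P,Q)\to0$ whenever $T=o(n^{1/3})$.
\end{theorem}

Earlier universality theorems for spin glass dynamics \cite{DLZ,DG} concern diffusions on bounded time intervals. The work of Dembo, Lubetzky and Zeitouni \cite{DLZ} is the closest to ours in spirit. For asymmetric couplings, where the rows are independent, they compare averaged path measures by Girsanov's theorem and Lindeberg replacement.

Diffusions are covered here as well. Consider $dx=(Af(x)+g(x))\,dt+dW$ on $[0,T]$, with $f,g$ Lipschitz and $\|f\|_\infty\le1$. Applied to the Euler scheme, \eqref{eq:main} gives $Cn^2(T/n)^{k-1}$ for every step size. The bound passes to the diffusion by lower semicontinuity of relative entropy.

The next result illustrates Corollary~\ref{cor:scales}(b) for a discrete-time version of the random network of \cite{SCS}. No contraction is assumed.

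\begin{corollary}\label{cor:SE}
Let $A=(a_{ij}/\sqrt n)_{i,j\le n}$ be nonsymmetric, with independent $(K,k)$-regular $a_{ij}$. Let $z^t=Ax^t+\sigma w^t$, where $\sigma>0$ is fixed and $x^t=f_t(z^{<t})\in[-1,1]^n$. Set $\tau_t^2=\sigma^2+\|x^t\|_2^2/n$, and let $\Phi$ be the standard Gaussian distribution function. If $T=o(n^{(k-2)/(k-1)})$, then, in probability,
\[
\max_{t\le T}\ \sup_{u\in\R}\Big|\frac1n\#\{i:z^t_i\le u\}-\Phi(u/\tau_t)\Big|\to0 .
\]
In particular, if $x^{t+1}_i=f(z^t_i)$ for a fixed continuous $f$, then $\tau_{t+1}^2=\sigma^2+\int f(\tau_tu)^2\,d\Phi(u)+o_P(1)$, uniformly in $t<T$.
\end{corollary}

\subsection{Noiseless iterations}

Let now $\sigma=0$. A further hypothesis is then needed, as the following example shows. Take $n=4^r$, $\theta_{ij}\equiv1$ and random signs. Let $z^1=A\mathbf 1$, and $z^{t+1}_i=\operatorname{dist}(2z^t_i,\mathbb Z)$. Then
\[
z^{r+1}_i=\operatorname{dist}(2^rz^1_i,\mathbb Z)=0,
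\]
whereas for $G$ each of these coordinates is nearly uniform on $[0,1/2]$. So a $2$-Lipschitz iteration can violate universality at time $1+\log_4n$.

One remedy is a Gaussian component in the entries, as assumed in the polytope theorem of \cite{BLM}. Let $\Pi_t$ be the orthogonal projector onto the span of $x^1,\dots,x^t$, and let $\ell_t=\max_i(\Pi_t)_{ii}$.

\begin{theorem}\label{thm:div}
Let $\sigma=0$, and let $A$ be $(K,k)$-regular with $\theta_{ij}=1$ for $i<j$ and $\theta_{ii}=\sqrt2$. Assume $a_{ij}=\sqrt{1-\nu^2}\,b_{ij}+\nu\gamma_{ij}$, where $0<\nu\le1/2$, the $\gamma_{ij}$ are standard Gaussian, and all the $b_{ij},\gamma_{ij}$ are independent. If $\ell_T\le\lambda$ for every trajectory, then $D(P\|Q)\le Cn^2(\lambda/\nu^2)^{k-1}$. For arbitrary measurable maps,
\[
\TV(P,Q)\le Q\{\ell_T>\lambda\}+Cn(\lambda/\nu^2)^{(k-1)/2}.
\]
\end{theorem}

For instance, the Krylov space of $G$ generated by $\mathbf 1$ is invariant in law under rotations that fix $\mathbf 1$. Hence $\ell_T=O((T+\log n)/n)$ with high probability. For $k\ge4$ and fixed $\nu$, the exact Lanczos algorithm is therefore universal in total variation for $o(n^{1/3})$ steps.

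The second remedy is stability, and it allows discrete entries. Write $z^t(M)$ for the noiseless orbit of a matrix $M$.

\begin{definition}
A sequence $\tilde z$ is an \emph{$\varepsilon$-orbit} of $M$ if $\|\tilde z^t-Mf_t(\tilde z^{<t})-g_t(\tilde z^{<t})\|_2\le\varepsilon$ for all $t\le T$. The iteration is \emph{$\Lambda$-stable at $M$} if, for all $\varepsilon$, every $\varepsilon$-orbit satisfies $\max_t\|\tilde z^t-z^t(M)\|_2\le\Lambda\varepsilon$.
\end{definition}

\begin{theorem}\label{thm:stable}
Let $A$ be $(K,3)$-regular. Let $T\le n$, $\Lambda\ge1$ and $\eta>0$ depend on $n$, with $T\Lambda^2\eta\to0$. Assume that $\|f_t\|_2\le\Lambda\sqrt n$ and $\|f_t\|_\infty\le\eta\sqrt n$ everywhere. Assume also that the iteration is $\Lambda$-stable at $A$ and at $G$ with probability tending to one. Then $A$ and $G$ can be coupled so that
\[
\max_{t\le T}\frac1{\sqrt n}\|z^t(A)-z^t(G)\|_2=O_P\big((T\Lambda^5\eta)^{1/3}\big).
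\]
\end{theorem}

For bounded queries, this gives a polynomial horizon as soon as $\Lambda$ is polynomial in $T$. That is the case when the updates are nonexpansive. For general Lipschitz maps we get the following.

\begin{corollary}\label{cor:lip}
Let $A$ be $(K,3)$-regular and $T\le n$. Let $f_t,g_t$ be $L$-Lipschitz from the norm $\max_{r<t}\|z^r\|_2$ to $\ell_2$, with $\|f_t(0)\|_2,\|g_t(0)\|_2\le L\sqrt n$. Assume that the queries of the noiseless Gaussian orbit satisfy $\max_{t\le T}\|x^t\|_\infty\le\eta\sqrt n$ with probability tending to one. There is $C_*=C_*(K,L)$ such that, if $C_*^T\eta\to0$, then under some coupling
\[
\max_{t\le T}\|z^t(A)-z^t(G)\|_2=o_P(\sqrt n).
\]
\end{corollary}

If $\eta$ is polynomially small, the corollary covers $c\log n$ steps. By the example above, this order is optimal. For fixed $T$, the nonseparable state evolution of \cite{BMN} is thus universal whenever the Gaussian queries have $\ell_\infty$ norm $o(\sqrt n)$. In contrast with \cite{LWF}, no structure is required of the maps. Delocalization cannot be dropped, since a query supported on one coordinate returns a column of $A$.

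\subsection{Outline of the paper}

Section~\ref{sec:sketch} explains the argument informally, and Section~\ref{sec:not} contains two reductions. Section~\ref{sec:proof} proves an entropy inequality for adaptive linear measurements and deduces Theorem~\ref{thm:main}. It also contains the proof of Theorem~\ref{thm:sharp}. The applications are treated in Section~\ref{sec:appl}, and noiseless iterations in Section~\ref{sec:exact}. Appendix~\ref{app:scalar} proves a scalar estimate. Appendix~\ref{app:ref} states the classical facts that we use, labeled (R1)--(R7).

\section{Universality of the orbit: Sketch of main ideas}\label{sec:sketch}

Regard the orbit as a sequence of noisy linear measurements $y_t=L_ta+w_t$ of the vector $a$ of matrix entries. If $a$ were Gaussian, its conditional mean would be the ridge estimate $\hat a_t$, and its conditional covariance would be $\Sigma_t=(I+\sum_{r\le t}L_r^\sT L_r)^{-1}$. Relative entropy is created only to the extent that the true conditional mean differs from $\hat a_t$.

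We cannot compute the true conditional mean. However, the difference equals $\Sigma_tm_t$, where
\[
m_t=\E\Big[a-\sum_{r\le T}L_r^\sT w_r\,\Big|\,y_1,\dots,y_t\Big]
\]
is a martingale. The entropy created at step $t$ is at most $\frac12\E\langle m_t,(\Sigma_{t-1}-\Sigma_t)m_t\rangle$. These matrices telescope, so the total is at most $\frac12\E\|m_T\|_2^2$. This is why nothing is lost from one step to the next.

To bound one coordinate of $m_T$, we reveal all the other entries of $a$. What is left is a scalar Gaussian channel with signal-to-noise ratio $s\approx T/n$. Adaptivity affects it only through the value of $s$. In such a channel the conditional mean and the linear estimate differ by $O(s^{(k-1)/2})$. Squaring and summing over the entries gives $n^2(T/n)^{k-1}$.

Several ingredients are borrowed. The link between relative entropy and mismatched estimation is due to Verd\'u and Weissman \cite{Verdu,Weiss}. Expansions of the scalar channel at low signal-to-noise ratio appear in \cite{GWSV}. Projection arguments for Fisher information underlie the entropic central limit theorems of \cite{ABBN,JB,BG}, which concern nonadaptive sums. The martingale $m_t$ is what allows us to treat adaptive measurements.

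\section{Notations and basic simplifications}\label{sec:not}

We write $\|X\|_{L^q}=(\E|X|^q)^{1/q}$, and $\|M\|_F$ for the Frobenius norm. The notation $X_n=O_P(b_n)$ means that $X_n/b_n$ is tight. We take the maps $f_t,g_t$ to be deterministic. In the entropy bounds, randomness independent of the matrix and the noise is handled by conditioning. This covers a random initial condition or a planted signal.

\begin{remark}\label{rem:trunc}
Suppose that the maps of two iterations agree along every trajectory in a set $\mathcal S$. Let $P,Q$ and $P',Q'$ be the corresponding laws. Then $P=P'$ and $Q=Q'$ on subsets of $\mathcal S$. Therefore
\[
\TV(P,Q)\le1-(P'\wedge Q')(\mathcal S)\le Q(\mathcal S^c)+\TV(P',Q').
\]
\end{remark}

The next lemma realizes the orbit of $A$ as the orbit of a perturbed Gaussian matrix.

\begin{lemma}\label{lem:shadow}
Assume $D(P\|Q)<\infty$. One can couple $(A,w)$, a copy $(G,\bar w)$ of the Gaussian model, and a third pair $(G',w')$, so that $(A,w)$ and $(G',w')$ generate the same orbit and
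\[
\E\Big[\frac n4\|G'-G\|_F^2+\sum_{t\le T}\|w'^{\,t}-\bar w^t\|_2^2\Big]\le2D(P\|Q).
\]
\end{lemma}

\begin{proof}
Let $\zeta$ be the standard Gaussian vector that lists the normalized entries of $G$ and the noise. Let $\Psi(\zeta)$ be the resulting orbit. Give $\zeta'$ the density $\frac{dP}{dQ}\circ\Psi$ with respect to the law of $\zeta$. Then $\Psi(\zeta')\sim P$, and the relative entropy of $\zeta'$ with respect to $\zeta$ equals $D(P\|Q)$. Couple $\zeta'$ with $\zeta$ by (R3). Then draw $(A,w)$ from its conditional law given that its orbit equals $\Psi(\zeta')$. The bound follows since $\theta_{ij}^2\le2$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:sharp}}\label{sec:proof}

\subsection{Adaptive linear measurements}

Let $a=(a_1,\dots,a_N)$ have independent coordinates of mean zero and variance one, with laws $\mu_j$. Consider
\begin{equation}\label{eq:meas}
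y_t=L_ta+w_t,\qquad t=1,\dots,T.
\end{equation}
Here the $w_t\sim\normal(0,I_{d_t})$ are independent of each other and of $a$. The matrix $L_t\in\R^{d_t\times N}$ is a bounded measurable function of $y_1,\dots,y_{t-1}$. Let $L_{t,j}$ be its $j$th column, and set
\[
v_j=\sum_{t\le T}\|L_{t,j}\|_2^2 .
\]
In this setting $P$ is the law of $(y_t)_{t\le T}$, and $Q$ is its law when $a\sim\normal(0,I_N)$.

For a law $\mu$ on $\R$, let $\langle\cdot\rangle_{u,v}$ be the expectation under the probability measure proportional to $e^{ua-va^2/2}\mu(da)$. Define
\[
r_\mu(u,v)=(1+v)\langle a\rangle_{u,v}-u,\qquad
\Delta_\mu(s)=\E\,r_\mu(sa+\sqrt s\,\xi,s)^2,
\]
where $a\sim\mu$ and $\xi\sim\normal(0,1)$ are independent. Both functions vanish when $\mu=\normal(0,1)$. The quantity $\Delta_\mu(s)/(1+s)^2$ is the excess risk of the best linear estimator of $a$ from $\sqrt s\,a+\xi$.

\begin{theorem}\label{thm:general}
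\textup{(a)} If $v_j\le s_j$ everywhere, for deterministic $s_j$, then
\[
D(P\|Q)\le\frac12\sum_{j=1}^N\Delta_{\mu_j}(s_j).
\]
\textup{(b)} There is $s_*=s_*(K,k)>0$ such that, if the $a_j$ are $(K,k)$-regular and $v_j\le s_*$ everywhere, then
\[
D(P\|Q)\le C\sum_{j=1}^N\E\,v_j^{\,k-1}.
\]
\end{theorem}

Part (a) needs no moment beyond the second. To evaluate it we use the following lemma, proved in Appendix~\ref{app:scalar}.

\begin{lemma}\label{lem:scalar}
Let $\mu$ be $(K,k)$-regular. For $u\in\R$, $v\in[0,1]$, $q\ge1$ and $s\ge0$:
\begin{itemize}
\item[(i)] $\langle|a|^q\rangle_{u,v}\le C(K,q)(1+|u|)^q$;
\item[(ii)] $|r_\mu(u,v)|\le C(u^2+v)^{(k-1)/2}$;
\item[(iii)] $\Delta_\mu(s)\le Cs^{k-1}$.
\end{itemize}
\end{lemma}

\subsection{An entropy inequality}

Let $\cF_t$ be the $\sigma$-algebra generated by $y_1,\dots,y_t$. Let $Z_t=\sum_{r\le t}L_r^\sT w_r\in\R^N$.

\begin{proposition}\label{prop:key}
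In the model \eqref{eq:meas},
\[
D(P\|Q)\le\frac12\,\E\big\|\E[a-Z_T\mid\cF_T]\big\|_2^2 .
\]
\end{proposition}

\begin{proof}
All expectations refer to the model with the laws $\mu_j$. Define
\[
\Sigma_t=\Big(I+\sum_{r\le t}L_r^\sT L_r\Big)^{-1},\qquad
\hat a_t=\Sigma_t\sum_{r\le t}L_r^\sT y_r,\qquad
m_t=\E[a-Z_T\mid\cF_t].
\]
The matrices $\Sigma_t$ decrease from $\Sigma_0=I$, and $\Sigma_t$ is $\cF_{t-1}$-measurable. Substituting \eqref{eq:meas} gives
\[
\Sigma_t^{-1}(a-\hat a_t)=a-Z_t .
\]
For $r>t$, the vector $w_r$ is independent of $\cF_{r-1}$, and $L_r$ is $\cF_{r-1}$-measurable. So $\E[Z_T-Z_t\mid\cF_t]=0$, and
\begin{equation}\label{eq:gap}
\E[a\mid\cF_t]-\hat a_t=\Sigma_tm_t .
\end{equation}

Given $a$, the density of $(y_1,\dots,y_t)$ is a constant times
\begin{equation}\label{eq:lik}
\exp\Big\{-\frac12\sum_{r\le t}\|y_r-L_ra\|_2^2\Big\},
\end{equation}
where the $L_r$ are functions of $y$ alone. In the Gaussian model, the posterior of $a$ is therefore $\normal(\hat a_t,\Sigma_t)$.

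Let $p_t$ and $q_t$ be the conditional densities of $y_t$ given $\cF_{t-1}$ under $P$ and under $Q$. Then $q_t$ is Gaussian with covariance $S_t=I+L_t\Sigma_{t-1}L_t^\sT$. Both densities are mixtures of $\normal(L_ta,I)$ over the respective posterior of $a$. Differentiating under the integral, we get
\[
\nabla\log p_t(y_t)=L_t\E[a\mid\cF_t]-y_t,\qquad
\nabla\log q_t(y_t)=L_t\hat a_t-y_t .
\]
By \eqref{eq:gap}, $\nabla\log(p_t/q_t)(y_t)=L_t\Sigma_tm_t$. The chain rule for relative entropy and the logarithmic Sobolev inequality (R2) now give
\[
D(P\|Q)=\sum_{t\le T}\E D(p_t\|q_t)\le\frac12\sum_{t\le T}\E\big\langle m_t,\Sigma_tL_t^\sT S_tL_t\Sigma_t\,m_t\big\rangle .
\]

Since $L_t^\sT L_t=\Sigma_t^{-1}-\Sigma_{t-1}^{-1}$, we have $L_t^\sT S_t=\Sigma_t^{-1}\Sigma_{t-1}L_t^\sT$. Hence
\[
\Sigma_tL_t^\sT S_tL_t\Sigma_t=\Sigma_{t-1}L_t^\sT L_t\Sigma_t=\Sigma_{t-1}-\Sigma_t .
\]
This matrix is positive semidefinite and $\cF_t$-measurable, and $m_t=\E[m_T\mid\cF_t]$. By Jensen's inequality we may replace $m_t$ by $m_T$ in each term. The sum then telescopes:
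\[
D(P\|Q)\le\frac12\E\langle m_T,(I-\Sigma_T)m_T\rangle\le\frac12\E\|m_T\|_2^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

Fix $j$, and let $\mathcal G_j$ be generated by $\cF_T$ and $(a_i)_{i\ne j}$. As a function of $a_j$, the likelihood \eqref{eq:lik} at time $T$ is proportional to $e^{u_ja_j-v_ja_j^2/2}$, where
\[
u_j=\sum_{t\le T}\Big\langle L_{t,j},\,y_t-\sum_{i\ne j}L_{t,i}a_i\Big\rangle=v_ja_j+Z_{T,j}.
\]
Both $u_j$ and $v_j$ are $\mathcal G_j$-measurable. Since the coordinates of $a$ are independent, the conditional law of $a_j$ given $\mathcal G_j$ is $\langle\cdot\rangle_{u_j,v_j}$. Moreover $a_j-Z_{T,j}=(1+v_j)a_j-u_j$. Hence
\[
\E[a_j-Z_{T,j}\mid\mathcal G_j]=r_{\mu_j}(u_j,v_j).
\]
As $\cF_T\subseteq\mathcal G_j$, Proposition~\ref{prop:key} and Jensen's inequality yield
\begin{equation}\label{eq:single}
D(P\|Q)\le\frac12\sum_{j=1}^N\E\,r_{\mu_j}(u_j,v_j)^2 .
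\end{equation}

\emph{Part} (a). Append a last measurement with the diagonal matrix of entries $\sqrt{s_j-v_j}$. This cannot decrease $D(P\|Q)$, so we may assume $v_j=s_j$. Given $a$, and for real $\omega$, the process
\[
\exp\Big\{\mathrm i\omega Z_{t,j}+\frac{\omega^2}2\sum_{r\le t}\|L_{r,j}\|_2^2\Big\}
\]
is a bounded martingale. Thus $\E[e^{\mathrm i\omega Z_{T,j}}\mid a]=e^{-\omega^2s_j/2}$. In other words, $Z_{T,j}\sim\normal(0,s_j)$ is independent of $a$. The $j$th term in \eqref{eq:single} is therefore $\Delta_{\mu_j}(s_j)$.

\emph{Part} (b). Let $q=2(k-1)$ and $s_*\le1$. Realize the $w_t$ as increments of a Brownian motion. Then $Z_{T,j}$ is a stochastic integral with quadratic variation $v_j$, and (R5) gives $\|Z_{T,j}\|_{L^q}\le C\|\sqrt{v_j}\|_{L^q}$. Conditioning on $\mathcal G_j$ and using Lemma~\ref{lem:scalar}(i), we get
\[
\|v_ja_j\|_{L^q}\le C_1\|v_j(1+|u_j|)\|_{L^q}\le C_1\|\sqrt{v_j}\|_{L^q}+C_1s_*\|u_j\|_{L^q}.
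\]
The norm $\|u_j\|_{L^q}$ is finite because $v_j$ is bounded. If $C_1s_*\le1/2$, it follows that $\|u_j\|_{L^q}\le C\|\sqrt{v_j}\|_{L^q}$. By Lemma~\ref{lem:scalar}(ii), the $j$th term in \eqref{eq:single} is at most $C\E(u_j^2+v_j)^{k-1}\le C'\E v_j^{k-1}$. \qed

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:scales}}

Set $y_t=(z^t-g_t(z^{<t}))/\sigma=Ax^t/\sigma+w^t$. The map $z\mapsto y$ is a measurable bijection. The sequence $y$ follows the model \eqref{eq:meas} with $a=(a_{ij})_{i\le j}$, and
\begin{equation}\label{eq:budget}
v_{ij}=\frac{\theta_{ij}^2}{n\sigma^2}\sum_{t\le T}\big((x_i^t)^2+(x_j^t)^2\big)\quad(i<j),\qquad
v_{ii}=\frac{\theta_{ii}^2}{n\sigma^2}\sum_{t\le T}(x_i^t)^2 .
\end{equation}
All these numbers are at most $4B^2T/(\sigma^2n)$. Theorem~\ref{thm:general}(a) and Lemma~\ref{lem:scalar}(iii) give \eqref{eq:main}. For \eqref{eq:mainTV}, clip the coordinates of $f_t$ to $[-B,B]$, and apply Remark~\ref{rem:trunc} and Pinsker's inequality.

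In the three cases of Corollary~\ref{cor:scales}, the bound \eqref{eq:main} is respectively $o(1)$, $o(n)$ and $o(nT)$. Parts (a) and (b) follow from (R1). Part (c) follows from the chain rule and Markov's inequality over $t$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

Let $T'$ be the largest power of two not exceeding $\max(1,T/2)$, and let $b=\lfloor n/(2T')\rfloor$. Then $T/4\le T'\le n/2$ and $n/4\le bT'\le n/2$. Choose disjoint sets $J_1,\dots,J_{T'}$ of size $b$ among the indices larger than $n/2$. Let $U$ be a $T'\times T'$ matrix with entries $\pm1$ and $U^\sT U=T'I$. Take $g_t=0$ and $x^t=\sum_rU_{tr}\mathbf 1_{J_r}$ for $t\le T'$, and take zero queries afterwards.

For $i\le n/2$ and $r\le T'$, consider
\[
Y_{ir}\equiv\frac1{\sqrt{T'}}\sum_{t\le T'}U_{tr}z^t_i=\sqrt{\frac{T'}n}\sum_{j\in J_r}a_{ij}+\xi_{ir}.
\]
The $\xi_{ir}$ are independent standard Gaussians. So the $Y_{ir}$ are i.i.d., with density $\varphi_P$ under $P$ and $\varphi_Q$ under $Q$. Both densities have bounded moments of order $2k$. Their first $k-1$ cumulants agree. Their $k$th moments therefore differ by $b(T'/n)^{k/2}$ times the $k$th cumulant of $a_{12}$, which is nonzero. By the Cauchy--Schwarz inequality,
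\[
c\Big(\frac Tn\Big)^{k-2}\le\Big(\int y^k(\varphi_P-\varphi_Q)\Big)^2\le2\int y^{2k}(\varphi_P+\varphi_Q)\cdot\int(\sqrt{\varphi_P}-\sqrt{\varphi_Q})^2 .
\]
Hence $\int\sqrt{\varphi_P\varphi_Q}\le1-c'(T/n)^{k-2}$.

There are at least $nT/12$ variables $Y_{ir}$. The Hellinger affinity $\alpha$ of their two joint laws thus satisfies $\alpha\le\exp\{-c''n^2(T/n)^{k-1}\}$. Let $E$ be the event that their likelihood ratio exceeds one. Then $P(E^c)+Q(E)\le\alpha$. By data processing and Jensen's inequality, $D(P\|Q)\ge-2\log\alpha$. \qed

\section{Proofs of Theorem \ref{thm:glauber} and Corollary \ref{cor:SE}}\label{sec:appl}

\subsection{Proof of Theorem \ref{thm:glauber}}

Let $i_t$ be the site chosen at step $t$. Let $F_t$ be half the difference between the values of $H$ when that spin is set to $+1$ and to $-1$. The new spin is $+1$ with probability $1/(1+e^{-2\beta_tF_t})$. By (R6), it can be generated as
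\[
\operatorname{sign}(\beta_tF_t/\kappa_t+w_t),
\]
where the $w_t\sim\normal(0,1)$ and the Kolmogorov variables $\kappa_t$ are all independent.

Condition on the initial state and on all the $i_t,\kappa_t$. Given the current spins, $F_t$ is an affine function of the couplings. The coupling indexed by a $p$-set $e$ has coefficient $\pm n^{-(p-1)/2}$ if $i_t\in e$, and zero otherwise. The spin trajectory is therefore a function of scalar measurements of the form \eqref{eq:meas}, with the deterministic values
\[
v_e=n^{1-p}\sum_{t\le nT}\beta_t^2\kappa_t^{-2}\,\mathbf 1\{i_t\in e\}.
\]
Apply Theorem~\ref{thm:general}(a) and Lemma~\ref{lem:scalar}(iii), and remove the conditioning by convexity of relative entropy. This gives $D(P\|Q)\le C\sum_e\E v_e^{k-1}$.

The number $N_e$ of steps with $i_t\in e$ is binomial with mean $pT\ge1$, so $\E N_e^{k-1}\le C(k,p)T^{k-1}$. By Minkowski's inequality, given the sites,
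\[
\E v_e^{k-1}\le(\beta^2n^{1-p})^{k-1}\,\E N_e^{k-1}\;\E\kappa_1^{-2(k-1)} .
\]
The last factor is finite by (R6). Summing over at most $n^p$ sets $e$ proves the bound. The statement on total variation follows from Pinsker's inequality with $k=4$. \qed

\subsection{Proof of Corollary \ref{cor:SE}}

Here $v_{ij}\le T/(n\sigma^2)$. So $D(P\|Q)=o(n)$, by Theorem~\ref{thm:general}(a) and Lemma~\ref{lem:scalar}(iii). By (R1), it suffices to show that in the Gaussian model a deviation larger than $\varepsilon$ has exponentially small probability. As in \cite{LW}, we expand the iterates in independent Gaussian vectors and use a bound that is uniform over the coefficients.

Let $\Gamma=[\sqrt nG,w^1,\dots,w^T]$, an $n\times(n+T)$ standard Gaussian matrix. Then $z^t=\Gamma\chi_t$, where $\chi_t=(x^t/\sqrt n,\sigma\mathbf e_t)$ and $\mathbf e_t$ is the $t$th basis vector of $\R^T$. The $\chi_t$ are linearly independent and have norms $\tau_t$. Let $o_1,\dots,o_T$ be their Gram--Schmidt orthonormalization. Each $o_t$ is a function of $\Gamma o_1,\dots,\Gamma o_{t-1}$. By (R4), the matrix $\Xi=[\Gamma o_1,\dots,\Gamma o_T]$ has i.i.d.\ standard Gaussian entries. Moreover $z^t=\Xi\alpha_t$ with $\|\alpha_t\|_2=\tau_t$.

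The deviation in the statement is thus at most the discrepancy, over half-spaces of $\R^T$, of the empirical law of the rows of $\Xi$. Since $T=o(n)$, (R7) bounds the probability that it exceeds $\varepsilon$ by $e^{-\varepsilon^2n/2}$, for large $n$. The last claim follows because $f^2$ is bounded and continuous, and $\tau_t\in[\sigma,\sqrt{1+\sigma^2}]$. \qed

\section{Proofs for noiseless iterations}\label{sec:exact}

\subsection{Proof of Theorem \ref{thm:div}}

With the given weights, $a\mapsto\sqrt{n/2}\,A$ is an isometry onto the symmetric matrices with the Frobenius norm. We identify the two spaces. The maps
\[
R_t(M)=M-(I-\Pi_t)M(I-\Pi_t)
\]
are orthogonal projectors with increasing ranges. Set $R_0=0$ and $V_t=R_t-R_{t-1}$. Since $Ax^t=R_t(A)x^t$, the iterate $z^t$ is a function of $V_1a,\dots,V_ta$. Likewise $V_t$ is a function of $V_1a,\dots,V_{t-1}a$.

By (R4), given $b$ and the past, $V_t\gamma\sim\normal(0,V_t)$. The sequence $(V_ta)_t$ therefore has the same law as $(\nu V_ty_t)_t$, where
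\[
y_t=\nu^{-1}\sqrt{1-\nu^2}\;V_tb+w_t,
\]
and $V_t$ is now computed from $(\nu V_ry_r)_{r<t}$. This is the model \eqref{eq:meas} for the vector $b$. Taking $b$ Gaussian produces the orbit of $G$.

The $b_{ij}$ are $(2K,k)$-regular. Indeed, the moment conditions follow from additivity of cumulants, and the tail condition from Jensen's inequality.

Write $\Pi^\perp=I-\Pi_T$. The diagonal entry of $R_T$ at the coordinate $ij$ equals $1-\Pi^\perp_{ii}\Pi^\perp_{jj}-(\Pi^\perp_{ij})^2$ if $i<j$, and $1-(\Pi^\perp_{ii})^2$ if $i=j$. Both are at most $2\ell_T$. As $\sum_tV_t^\sT V_t=R_T$, we get $v_{ij}\le2\lambda/\nu^2$. Theorem~\ref{thm:general}(a), Lemma~\ref{lem:scalar}(iii) and data processing give the entropy bound.

For the second claim, replace the queries by zero from the first time at which $\ell_t$ would exceed $\lambda$. Then apply Remark~\ref{rem:trunc} and Pinsker's inequality. \qed

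\subsection{Proof of Theorem \ref{thm:stable}}

Let $\tilde z$ be the orbit of $A$ with the auxiliary noise level $\sigma=(T\Lambda^2\eta)^{1/3}\to0$. By \eqref{eq:budget},
\[
\max_{i\le j}v_{ij}\le\frac{4T\eta^2}{\sigma^2}\le4\sigma^4,\qquad
\sum_{i\le j}v_{ij}\le\frac{2T\Lambda^2n}{\sigma^2}.
\]
For large $n$, Theorem~\ref{thm:general}(b) applies with $k=3$. It gives
\[
D(P\|Q)\le C\,\frac{nT^2\Lambda^2\eta^2}{\sigma^4}=C\,\frac{n\sigma^2}{\Lambda^2}.
\]
Take the coupling of Lemma~\ref{lem:shadow}. Then $\|G'-G\|_F=O_P(\sigma/\Lambda)$. Since $T\le n$, all the vectors $w^t$ and $\bar w^t$ have norm at most $2\sqrt n$ with probability tending to one. Hence $\max_t\|w'^{\,t}\|_2=O_P(\sqrt n)$ as well.

With $f_t,g_t$ evaluated along $\tilde z$, we have
\[
\tilde z^t-Af_t-g_t=\sigma w^t,\qquad
\tilde z^t-Gf_t-g_t=(G'-G)f_t+\sigma w'^{\,t}.
\]
So $\tilde z$ is an $\varepsilon$-orbit of both $A$ and $G$, with $\varepsilon=O_P(\sigma\sqrt n)$. By stability, $\max_t\|z^t(A)-z^t(G)\|_2=O_P(\Lambda\sigma\sqrt n)$, as claimed. \qed

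\subsection{Proof of Corollary \ref{cor:lip}}

By (R7), the operator norms of $A$ and $G$ are at most $C_0=C_0(K)$ with probability tending to one. Let $\Lambda=C_1^T$, with $C_1=C_1(K,L)$ large. By induction on $t$, the iteration is $\Lambda$-stable at every matrix of norm at most $C_0$. The queries along the corresponding orbit have norm at most $\Lambda\sqrt n$.

Let $\pi$ be the Euclidean projection onto the convex set $\{x:\|x\|_2\le\Lambda\sqrt n,\ \|x\|_\infty\le\eta\sqrt n\}$. Let $\hat z(M)$ be the orbit obtained with $\pi\circ f_t$ in place of $f_t$. Since $\pi$ is $1$-Lipschitz, the projected iteration is $\Lambda$-stable too. Theorem~\ref{thm:stable} gives a coupling under which
\[
\delta_n\equiv\max_t\|\hat z^t(A)-\hat z^t(G)\|_2=O_P\big(\sqrt n\,(T\Lambda^5\eta)^{1/3}\big).
\]
With probability tending to one, $\pi$ fixes all the queries of $z(G)$, so that $\hat z(G)=z(G)$. On this event, along $\hat z(A)$ we have $\|f_t-\pi f_t\|_2\le L\delta_n$. Thus $\hat z(A)$ is a $C_0L\delta_n$-orbit of $A$ for the original iteration, and
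\[
\max_t\|z^t(A)-z^t(G)\|_2\le(1+C_0L\Lambda)\delta_n .
\]
This is $o_P(\sqrt n)$ if $T\Lambda^8\eta\to0$. So we can take $C_*=2C_1^8$. \qed

\appendix

\section{Proof of Lemma \ref{lem:scalar}}\label{app:scalar}

By Jensen's inequality, $\E e^{ua-va^2/2}\ge e^{-1/2}$ for $v\le1$.

(i) If $|a|\ge2K^2|u|$, then $ua\le a^2/(2K^2)$. Hence
\[
\langle|a|^q\rangle_{u,v}\le(2K^2|u|)^q+e^{1/2}\,\E\big[|a|^qe^{a^2/(2K^2)}\big].
\]

(ii) Let $\varepsilon=(u^2+v)^{1/2}$. If $\varepsilon\ge1$, then (i) gives $|r_\mu(u,v)|\le C\varepsilon\le C\varepsilon^{k-1}$. The case $\varepsilon=0$ is trivial. Otherwise write $u=\varepsilon u_0$ and $v=\varepsilon^2v_0$, and set
\[
F(s,a)=\big((1+s^2v_0)a-su_0\big)\exp\{su_0a-s^2v_0a^2/2\}.
\]
Then $|r_\mu(u,v)|\le e^{1/2}|\E F(\varepsilon,a)|$.

For standard Gaussian $a$, integration by parts shows that $\E F(s,a)=0$ for all $s$. The derivative $\partial_s^jF(0,a)$ is a polynomial in $a$ of degree at most $j+1$. For $j\le k-2$, its expectation under $\mu$ therefore equals the Gaussian one, which is zero. For $s\in[0,1]$,
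\[
|\partial_s^{k-1}F(s,a)|\le C(1+|a|)^{2k}e^{|a|},
\]
and the right-hand side has expectation at most $C$. Taylor's formula gives $|\E F(\varepsilon,a)|\le C\varepsilon^{k-1}$.

(iii) Let $u=sa+\sqrt s\,\xi$. For $s\le1$, (ii) gives $\Delta_\mu(s)\le C\E(u^2+s)^{k-1}\le C's^{k-1}$. For $s\ge1$, note that $r_\mu(u,s)=\E[a-\sqrt s\,\xi\mid u]$. So $\Delta_\mu(s)\le1+s\le2s^{k-1}$. \qed

\section{Reference results}\label{app:ref}

\begin{itemize}
\item[(R1)] Pinsker's inequality states that $\TV(P,Q)\le\sqrt{D(P\|Q)/2}$. For every event $E$, we have $P(E)\log(1/Q(E))\le D(P\|Q)+\log2$.

\item[(R2)] (Gross \cite{Gross}.) If $q$ is a Gaussian density with covariance $S$, and $p$ is a smooth positive density, then
\[
D(p\|q)\le\frac12\int\Big\langle\nabla\log\frac pq,\,S\,\nabla\log\frac pq\Big\rangle\,p .
\]

\item[(R3)] (Talagrand \cite{Tal}.) Suppose that the law of $\zeta'$ has relative entropy $D$ with respect to that of a standard Gaussian vector $\zeta$. Then there is a coupling with $\E\|\zeta'-\zeta\|_2^2\le2D$.

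\item[(R4)] (Gaussian conditioning \cite{Bolt,BM}.) Let $\gamma$ be a standard Gaussian vector. Let $V_1,V_2,\dots$ be orthogonal projectors with mutually orthogonal ranges, where $V_t$ is a measurable function of $V_1\gamma,\dots,V_{t-1}\gamma$. Given these vectors, $V_t\gamma\sim\normal(0,V_t)$.

\item[(R5)] (Burkholder--Davis--Gundy.) A continuous martingale $M$ with $M_0=0$ satisfies $\E|M_t|^q\le C(q)\,\E\langle M\rangle_t^{q/2}$ for $q\ge2$.

\item[(R6)] (Andrews and Mallows \cite{AM}.) Let $\kappa$ have the Kolmogorov law,
\[
\mathbb P\{\kappa\le u\}=\frac{\sqrt{2\pi}}u\sum_{j\ge1}e^{-(2j-1)^2\pi^2/(8u^2)},
\]
and let $\xi\sim\normal(0,1)$ be independent of it. Then $\mathbb P\{2\kappa\xi\le u\}=1/(1+e^{-u})$. The series shows that all negative moments of $\kappa$ are finite.

\item[(R7)] (See \cite{Ver}, Chapters 4 and 8.) A $(K,k)$-regular matrix has operator norm at most $C_0(K)$ with probability at least $1-4e^{-n}$. For $n$ i.i.d.\ points in $\R^T$, let $X$ be the largest difference between the empirical and the true measure of a half-space. Then $\E X\le C\sqrt{T/n}$, with $C$ absolute. By the bounded differences inequality, $\mathbb P\{X\ge\E X+u\}\le e^{-2nu^2}$.
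\end{itemize}

\end{document}
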